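\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[The higher-order comparison theorem in moving domains]{Sharp conditions on a moving domain for the higher-order parabolic comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotient of two caloric functions vanishing on a graph $x_n=f(x',t)$ is known to be $H^{k+\alpha}$ when $f\in H^{k+\alpha}$. We prove that for $k\ge2$ it suffices that $f$ and its spatial gradient be $H^{k-1+\alpha}$. For graphs with small parabolic Lipschitz constant this condition is necessary and sufficient, for every $k\ge1$. For $k=1$ and an arbitrary Lipschitz constant we find the sharp threshold for $\alpha$. It is determined by the fundamental gap of the Ornstein--Uhlenbeck operator on a half-line.
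\end{abstract}

\maketitle

\section{Introduction}

Two positive solutions of an elliptic or parabolic equation which vanish on the same piece of a Lipschitz boundary have a H\"older continuous quotient. De Silva and Savin \cite{DS} discovered that in a $C^{k,\alpha}$ domain the quotient of two such harmonic functions is $C^{k,\alpha}$, one derivative more than Schauder theory and the Hopf lemma provide. The parabolic version of their result reads as follows, $H^s$ being the parabolic H\"older class of order $s$.

\begin{thrm}[\cite{BG}, \cite{Ku}]\label{known}
Let $k\ge1$, $0<\alpha<1$, and $G=\{x_n>f(x',t)\}$ with $f\in H^{k+\alpha}$. If $u>0$ and $v$ are caloric in $G$ and vanish on $\p G$ near a boundary point, then $v/u$ is $H^{k+\alpha}$ up to the boundary near that point.
\end{thrm}

Banerjee and Garofalo \cite{BG} proved this for $k\ge2$, and for $k=1$ when $f$ is $C^{1,\alpha}$ in space and time. Kukuljan \cite{Ku} removed the latter restriction, and also obtained $H^{1-\ve}$ regularity in parabolic $C^1$ domains. Torres-Latorre \cite{T} proved $H^{1-\ve}$ regularity in flat Lipschitz domains. Equations in divergence form are treated in \cite{AFV} and \cite{DJ}. In these results the regularity obtained for the quotient never exceeds that of the boundary.

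In this paper we show that $f\in H^{k+\alpha}$ is one order too much in the time variable, and that the correct hypothesis is
\begin{equation}\label{cond}
f\in H^{k-1+\alpha}\quad\text{and}\quad D'f\in H^{k-1+\alpha},
\end{equation}
where $D'$ is the gradient in $x'$. For instance, \eqref{cond} allows a smooth body to be translated along a path of class $C^{(k-1+\alpha)/2}$, while Theorem \ref{known} requires $C^{(k+\alpha)/2}$. We have three main results.

First, for $k\ge2$ condition \eqref{cond} implies $v/u\in H^{k+\alpha}$, also for variable coefficients (Theorems \ref{high} and \ref{var}). The quotient may thus have a full derivative more than $u$, $v$ and $\p G$.

Second, let $k=1$, let $f$ be any parabolic Lipschitz function with $D'f\in H^\alpha$, and suppose that in a short time $\tau$ the boundary advances into the domain by at most $M\sqrt\tau$. Now $u$ and $v$ need not be Lipschitz, and the Hopf lemma may fail. Nevertheless $v/u\in H^{1+\alpha}$ provided that
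\[
\alpha<\alpha_*(M)=\lambda_2-\lambda_1-1,
\]
where $\lambda_1<\lambda_2$ are the first two zeros of the parabolic cylinder function $\lambda\mapsto\mathsf D_\lambda(-M/\sqrt2)$. One has $\alpha_*(0)=1$ and $0<\alpha_*(M)<1$ for $M>0$. The estimate is false for $\alpha>\alpha_*(M)$, and when $n\ge2$ also for $\alpha=\alpha_*(M)$ (Theorem \ref{one}). We do not treat the endpoint for $n=1$, nor variable coefficients for $k=1$.

Third, if the Lipschitz constant of $f$ is small, then for every $k\ge1$ the conclusion of Theorem \ref{known} holds \emph{if and only if} \eqref{cond} does (Theorem \ref{iff}). Some smallness is needed for such a converse.

The idea of approximating $v$ by $uP$, with $P$ a polynomial, is due to \cite{DS}, and we use the parabolic approximating polynomials of \cite{BG}. Our blow-up argument follows \cite{AR} and \cite{Ku}. Solutions smoother than the boundary are familiar from the oblique derivative problem, see \cite{Sa}, \cite{Li2}. The role of the $\lambda_i$ for an exact square-root boundary is also well known, see \cite{Br}, \cite{GLMS}. The main new step is Lemma \ref{liou}, by which the square-root motion is the worst among all motions with a given $M$. Its proof uses a two-point maximum principle, a technique applied to another gap problem in \cite{AC}. It also uses a covariance version of the relation between mean residual life and residual variance in reliability theory, see \cite{Gu}.

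Section \ref{S1} is devoted to the case $k=1$, and Section \ref{S2} to $k\ge2$, both for the heat equation. Variable coefficients are considered in Section \ref{S3}. The converse is proved in Section \ref{S4}.

\section{Optimal $H^{1+\alpha}$ regularity for the heat equation}\label{S1}

We write $X=(x,t)=(x',x_n,t)$, $|X|=(|x|^2+|t|)^{1/2}$, $rX=(rx,r^2t)$, $Q_r(X)=B_r(x)\times(t-r^2,t]$ and $\cH=\Delta-\p_t$. The symbol $D$ refers to the space variables. In the degree of a polynomial $t$ counts twice, and $\|P\|$ is the largest modulus of the coefficients of $P$. Throughout, $0<\alpha<1$ and $s=k+\alpha$.

Let $f:\R^{n-1}\times\R\to\R$ satisfy $f(0)=0$ and
\begin{equation}\label{lip}
|f(x',t)-f(y',\tau)|\le\Lambda\,(|x'-y'|^2+|t-\tau|)^{1/2}.
\end{equation}
We set $d=x_n-f(x',t)$, $G=\{d>0\}$, $S=\{d=0\}$ and, for $X_0\in S$,
\[
G_r(X_0)=\{|x'-x_0'|<r,\ 0<d<r,\ t_0-r^2<t\le t_0\}.
\]
The corresponding part of $S$ is $S_r(X_0)$, and the center is omitted when it is the origin. Further hypotheses on $f$ are needed only for $|x'|<2$, $-4<t\le0$. For the spaces $H^s$ see \cite{Li}. We recall that functions in $H^s(G_r)$ extend to $H^s(\R^{n+1})$, and that they are characterized by uniform Taylor expansions of order $s$, backward in time, at all points of $G_r$.

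All solutions are assumed to take their boundary values continuously. The denominator is normalized by
\begin{equation}\label{norm}
0<u\le K\ \text{ in }G_2,\qquad u=1\ \text{ at the point } x'=0,\ d=1,\ t=-3.
\end{equation}

We measure the inward speed of the boundary by a number $M\ge0$ such that
\begin{equation}\label{speed}
f(x',t)-f(x',t-\tau)\le(M+\omega(\tau))\sqrt{\tau\,(1+|D'f(x',t)|^2)},\qquad\tau>0,
\end{equation}
where $\omega(0^+)=0$. One can always take $M=\Lambda$. One can take $M=0$ if $f\in H^{1+\alpha}$, or if the domain expands in time.

Let $0<\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $-\p_y^2+y\p_y$ in $L^2((y_0,\infty),e^{-y^2/2}dy)$, where $y_0=-M/\sqrt2$. The eigenfunctions are $\psi_i=e^{y^2/4}\mathsf D_{\lambda_i}$. They satisfy $\psi_i\sim y^{\lambda_i}$ at $+\infty$, and this relation can be differentiated, see \cite[Chapter 10]{Le}. We put
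\[
\gamma=\gamma(M)=\lambda_2-\lambda_1,\qquad\alpha_*(M)=\gamma(M)-1.
\]
This is a continuous function of $M$. Since $(\lambda_1,\lambda_2)$ equals $(1,3)$ for $M=0$ and tends to $(0,1)$ as $M\to\infty$, we have $\alpha_*(0)=1$ and $\alpha_*(\infty)=0$. Lemma \ref{ode} below gives $0<\alpha_*(M)<1$ for $M>0$.

\begin{thrm}\label{one}
Let $f$ satisfy \eqref{lip}, \eqref{speed} and $\|D'f\|_{H^\alpha}\le K$. Let $u,v$ be caloric in $G_2$ and vanish on $S_2$, and assume \eqref{norm}.

\emph{(a)} If $\alpha<\alpha_*(M)$, then, with $C=C(n,\alpha,\Lambda,K,M,\omega)$,
\begin{equation}\label{est1}
\|v/u\|_{H^{1+\alpha}(G_1)}\le C\|v\|_{L^\infty(G_2)}.
\end{equation}

\emph{(b)} If $\alpha>\alpha_*(M)$, then $v/u$ need not belong to $H^{1+\alpha}(G_1)$. If $\alpha=\alpha_*(M)$ and $n\ge2$, there is in general no such constant $C$.
\end{thrm}

A constant is called \emph{universal} if it depends only on the parameters listed in the theorem being proved.

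\begin{rmrk}\label{ex}
The functions $\Phi_i=|t|^{\lambda_i/2}\psi_i(x_n/\sqrt{2|t|})$ are caloric in $\{x_n>-M\sqrt{|t|},\ t\le0\}$ and vanish on its lateral boundary. At $t=0$ we have $\Phi_2/\Phi_1=(x_n/\sqrt2)^\gamma$. This proves the first assertion in \emph{(b)}.
\end{rmrk}

We shall use three classical estimates, which require only \eqref{lip} and \eqref{norm}. They follow from the Carleson estimate, the local comparison theorem and the backward Harnack inequality for the Green function, see \cite{FGS}, \cite{N} and \cite[Section 3]{BHMN}. The first is
\begin{equation}\label{doub}
u(X)\le C\big(1+|X-Y|/d(Y)\big)^{C}u(Y),\qquad X,Y\in G_{5/3}.
\end{equation}
It implies $|D^ju|\le C_ju/d^j$ in $G_{3/2}$. Next, if $z$ is caloric in $G_{2r}(X_0)\subset G_{5/3}$ and vanishes on $S_{2r}(X_0)$, then in $G_r(X_0)$
\begin{equation}\label{bhp}
|z|\le C\Big(\frac dr\Big)^{1/C}\sup_{G_{2r}(X_0)}|z|,\qquad
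\frac{|z|}u\le\frac{C}{u(X_0+re_n)}\sup_{G_{2r}(X_0)}|z|.
\end{equation}
Here $C=C(n,\Lambda,K)$.

\subsection{A Liouville theorem}

We begin with a concavity property of the self-similar solutions.

\begin{lemma}\label{ode}
Let $M>0$ and $\xi=\psi_2/\psi_1$. Then $1<\gamma<2$, and $\xi'>0$, $\xi'''\le0$ on $(y_0,\infty)$.
\end{lemma}

\begin{proof}
We use the variable $r=y-y_0$ and set
\[
\chi=e^{-y^2/4}\psi_1,\qquad p=\psi_1'/\psi_1,\qquad b=\chi'/\chi=p-y/2,\qquad z=\xi'.
\]
The function $\xi$ is smooth up to $r=0$. The functions $p,\xi$ and their derivatives grow at most polynomially, so every expression below carrying a factor $\chi^2$ vanishes at infinity. We have
\[
b'+b^2=q:=\frac{y^2}4-\lambda_1-\frac12,\qquad(\chi^2z)'=-\gamma\chi^2\xi.
\]
Since $\xi$ changes sign once, from negative to positive, and $\chi^2z$ vanishes at both ends, $z>0$. Differentiating the equation for $\xi$ gives
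\begin{equation}\label{z}
z''+2bz'+(2b'+\gamma)z=0.
\end{equation}

\emph{Step 1.} From $(e^{-y^2/2}\psi_1')'<0$ we get $p>0$. Differentiating $p'+p^2-yp+\lambda_1=0$ gives $(\chi^2p')'=\chi^2p$ and $(\chi^2p'')'=2\chi^2p'(1-p')$. Integrating from infinity we find $p'<0$, and then $p''>0$. Thus $b'<-1/2$ and $b''>0$. By \eqref{z} we have $\int(2b'+\gamma)\chi^2z\,dr=0$, whence $\gamma>1$.

\emph{Step 2.} Write $b=1/r+ra$. Then $a$ is smooth up to $r=0$, and
\[
ra'+3a+r^2a^2=q,\qquad a'(0)=y_0/8<0,\qquad a(\infty)=-1/2.
\]
We claim that $a'<0$. Otherwise let $r_1$ be the first zero of $a'$, and $a_1=a(r_1)$. Then
\[
r(a-a_1)'+\big(3+r^2(a+a_1)\big)(a-a_1)=E:=q-3a_1-a_1^2r^2.
\]
The quadratic polynomial $E$ satisfies $E(r_1)=0$, $E'(r_1)=r_1a''(r_1)\ge0$ and $E'(0)=y_0/2<0$. Hence it is strictly convex, which means $a_1^2<1/4$, and it is positive for $r>r_1$. The equation now gives $a>a_1>-1/2$ for $r>r_1$, a contradiction.

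\emph{Step 3.} Three differentiations of the equation for $b$ give $b''''+2bb'''+6b'b''=0$. For $\kappa=r^3b''>0$ this reads
\[
(\chi^2r^{-6}\kappa')'=-6\chi^2r^{-5}a'\kappa>0.
\]
Therefore $\kappa'<0$. As $\kappa(0)=2$, we also obtain $(ra)''=(\kappa-2)/r^3<0$.

\emph{Step 4.} By \eqref{z}, the function $\theta=z/r$ solves
\[
(r^2\chi^2\theta')'=-\Theta\,r^2\chi^2\theta,\qquad\Theta=\gamma+2a+2(ra)'.
\]
By Steps 2 and 3, $\Theta$ is strictly decreasing, and its limit at infinity is $\gamma-2$. Since $r^2\chi^2\theta'$ vanishes at both ends, $\Theta$ must change sign. It follows that $\gamma<2$ and $\theta'<0$.

\emph{Step 5.} Let $\zeta=z''$. Differentiating \eqref{z} twice we find
\[
\zeta''+2b\zeta'+(6b'+\gamma)\zeta=-6b''z'-2b'''z=-2z^{-2}(\kappa\theta^3)'>0.
\]
Together with \eqref{z} this shows that $Z=\chi^2(z\zeta'-\zeta z')$ satisfies $Z'>-4b'\chi^2z\zeta$. Thus $Z$ is strictly increasing on any maximal interval where $\zeta>0$. But $Z\ge0$ at the left end of such an interval and $Z\le0$ at the right end, the ends $0$ and $\infty$ included. Hence $\zeta\le0$.
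\end{proof}

\begin{lemma}\label{liou}
Let $\phi$ be H\"older continuous of order $1/2$ on $(-\infty,0]$, with $\phi(0)=0$ and $\phi(t)\ge-M\sqrt{|t|}$. Let $U>0$ be caloric in $\Om=\{x_n>\phi(t),\ t\le0\}$, vanish for $x_n=\phi(t)$, and satisfy \eqref{doub} for all $X,Y\in\Om$.

\emph{(a)} If $UW$ is caloric in $\Om$ and $|W|\le C(1+|X|)^\beta$ with $\beta<\gamma(M)$, then $W$ is an affine function of $x'$ alone.

\emph{(b)} $U$ does not depend on $x'$, and $D_nU>0$, $D_{nn}\log U<0$.
\end{lemma}

\begin{proof}
Increasing $\beta$ if necessary, and $M$ slightly, we may assume that $M>0$, $1<\beta<\gamma<2$, and $\phi(t)>-M\sqrt{|t|}$ for $t<0$. By scaling, \eqref{bhp} holds for $U$ at every scale.

\emph{Step 1: reduction to $n=1$.} Let $V$ be caloric in $\Om$ and vanish on the lateral boundary, and extend it by zero. If $V^\flat$ is its reflection in a hyperplane parallel to the $x_n$ and $t$ axes, then $|V-V^\flat|$ is subcaloric and vanishes on that hyperplane. It therefore grows at most linearly away from it. For $e\perp e_n$, $|e|\le R/4$, the difference $\delta_eV=V(x+e,t)-V(x,t)$ thus satisfies
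\[
\sup_{Q_R}|\delta_eV|\le C|e|R^{-1}\sup_{Q_{2R}}|V|.
\]
By \eqref{doub} and \eqref{bhp} we obtain $|\delta_eU|\le CR^{-1}U$ and $|\delta_e\delta_{e'}(UW)|\le CR^{\beta-2}U$ in $G_R$, for fixed $e,e'$ and large $R$. Letting $R\to\infty$, we see that $U$ is independent of $x'$ and that $W=W_0+\sum_{i<n}x_iW_i$, where each $W_i=W_i(x_n,t)$ satisfies the hypotheses of (a). We may thus take $n=1$, and for (a) we must show that $W$ is constant.

\emph{Step 2: tail averages.} Fix $\tau>0$ and let $t\le-\tau$. With $y=x/\sqrt{2|t|}$, put
\[
u^*=|t|^{-(\lambda_1+1)/2}e^{-y^2/2}\psi_1(y),\qquad w^*=|t|^{-\gamma/2}\xi(y).
\]
Both $u^*$ and $u^*w^*$ solve the adjoint heat equation. By Lemma \ref{ode}, $u^*>0$, $w^*_x>0$ and $w^*_{xxx}\le0$ up to the lateral boundary of $\Om$. Define
\[
I=\int_x^\infty Uu^*,\qquad h=\frac{Uu^*}I,\qquad\overline F(x,t)=\frac1I\int_x^\infty F\,Uu^*,
\]
the integrals being taken at time $t$, and
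\[
\ell=\overline W-W,\qquad m=\overline{w^*}-w^*>0,\qquad J=\overline{Ww^*}-\overline W\,\overline{w^*}.
\]
We first check that
\begin{equation}\label{decay}
m\le C|t|^{-\gamma/2}(1+y_+)^{\gamma-2},\qquad|J|\le C|t|^{(\beta-\gamma)/2}(1+y_+)^{\beta+\gamma-4}.
\end{equation}
For $y$ larger than a suitable constant $y_1$, interior estimates and \eqref{doub} give $|\p_y\log U|\le C/y$, and hence $\p_y\log(Uu^*)\le-y/2$. They also give $|\p_yW|\le C|t|^{\beta/2}y^{\beta-1}$, while $\p_yw^*\le C|t|^{-\gamma/2}y^{\gamma-1}$. Under the probability measure which defines $\overline F$, the excess of the self-similar variable over $y$ is therefore stochastically dominated by an exponential variable of mean $2/y$. Thus the root mean square deviations of $W$ and $w^*$ from their values at $(x,t)$ are at most $C|t|^{\beta/2}y^{\beta-2}$ and $C|t|^{-\gamma/2}y^{\gamma-2}$. This proves \eqref{decay} for $y\ge y_1$. For $y<y_1$ we split the integrals at $y_1$ and obtain $\overline{W^2}\le C|t|^\beta$, $\overline{(w^*)^2}\le C|t|^{-\gamma}$, which suffices.

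Since $\overline F_x=h(\overline F-F)$, we have
\begin{equation}\label{first}
m_x=hm-w^*_x,\qquad J_x=h(J-\ell m).
\end{equation}
On the lateral boundary $h=0$, so that $m_x<0$ and $J_x=0$ there. If $V$ is caloric and $V^*$ is adjoint caloric, then $(\p_t-\p_x^2)\int_x^\infty VV^*=2VV^*_x$. For the operator $\cB=\p_t-\p_x^2+2(u^*_x/u^*+h)\p_x$ this yields
\[
\cB\overline W=0,\qquad\cB\overline{w^*}=2hw_x^*,\qquad\cB\overline{Ww^*}=2hWw^*_x.
\]
Moreover $\cB w^*=2hw_x^*-2w^*_{xx}$. Consequently
\begin{equation}\label{second}
\cB m=2w^*_{xx},\qquad\cB J=-2h\ell w_x^*+2h^2\ell m=\frac{2m_x}m\,(hJ-J_x).
\end{equation}

\emph{Step 3: $m_x\le0$.} For $\phi(t)\le x_1\le x_2$ and $t_1\le t\le-\tau$ consider
\[
F=m(x_2,t)-m(x_1,t)-\ve(t-t_1).
\]
Suppose that $\sup F>\sup m(\cdot,t_1)$. By \eqref{decay} the supremum is attained, necessarily with $t>t_1$ and $x_1<x_2$. Also $x_1>\phi(t)$, because $m_x<0$ on the boundary. At the maximum $m_x$ vanishes at both points, $m_{xx}(x_2,t)\le0\le m_{xx}(x_1,t)$, and $F_t\ge0$. But then \eqref{second} gives
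\[
F_t\le2w^*_{xx}(x_2,t)-2w^*_{xx}(x_1,t)-\ve<0.
\]
Hence $F\le\sup m(\cdot,t_1)$. Letting $\ve\to0$ and then $t_1\to-\infty$ proves the claim.

\emph{Step 4: proof of} (a). By \eqref{second} and Step 3, $J$ solves $J_t-J_{xx}+b_1J_x+b_0J=0$ with $b_0\ge0$. The coefficients are bounded on $\{\phi(t)\le x\le R,\ t_1\le t\le-\tau\}$. For large $C$ the functions $\pm J-\ve e^{Ct-x}$ are strict subsolutions there, with positive $x$-derivative at $x=\phi(t)$. So $|J|$ is bounded by its supremum over $\{t=t_1\}\cup\{x=R\}$. We let $R\to\infty$ and then $t_1\to-\infty$, and conclude from \eqref{decay} that $J\equiv0$. By \eqref{first}, $\ell\equiv0$. Hence $W=\overline W$ and $W_x=h\ell=0$. Since $U$ and $UW$ are caloric, also $W_t=0$. As $\tau$ is arbitrary, $W$ is constant.

\emph{Step 5: proof of} (b). With $B$ a standard Brownian motion, let
\[
U_R(x,t)=\mathbb P\big(x+\sqrt2B_\sigma>\phi(t-\sigma)\ \text{ for }0\le\sigma\le t+4R^2\big).
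\]
This is the bounded caloric function in $\Om\cap\{t>-4R^2\}$ with initial value $1$ and lateral value $0$. It is nondecreasing in $x$, and log-concave in $x$ by Pr\'ekopa's theorem \cite{Pr}. A multiple of $U_R(R\,\cdot)$ satisfies \eqref{norm} with $K$ independent of $R$. Applying \eqref{bhp} in both directions, we find constants $c_R$ such that $C^{-1}U\le c_RU_R\le CU$ in $G_{R/2}$. By (a), a subsequence of $c_RU_R$ converges to a positive multiple of $U$. Thus $U_x\ge0$ and $q=-(\log U)_{xx}\ge0$.

Now $q_t=q_{xx}+2(\log U)_xq_x-2q^2$. If $q$ vanished at a point, the strong maximum principle would make $\log U$ affine on that time slice, contrary to the boundary condition. So $q>0$. Then $U_x/U$ is nonnegative and strictly decreasing, hence positive.
\end{proof}

\subsection{Blow-up}

A \emph{blow-up sequence} consists of data $(f_j,u_j)$ satisfying our hypotheses with the same constants, base points in $S_{3/2}$, which we translate to the origin, and radii $r_j\to0$. We set $\tilde u_j(X)=u_j(r_jX)/u_j(r_je_n)$. By \eqref{lip}, \eqref{doub} and \eqref{bhp}, along a subsequence the rescaled graphs converge locally uniformly. The $\tilde u_j$, extended by zero, converge locally uniformly, and smoothly inside, to a caloric function $U$. This function is positive exactly in the limit domain and satisfies \eqref{doub} there.

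When $D'f\in H^\alpha$ the limit domain is $\{\langle x,\nu\rangle>\phi(t)\}$, where $\nu$ is the limit of the spatial unit normals at the base points. By \eqref{speed}, $\phi(t)\ge-M\sqrt{|t|}$. Hence Lemma \ref{liou} applies after a rotation.

We now introduce the operator which annihilates $v/u$,
\[
\cL w=\frac{\cH(uw)}u=\cH w+2\frac{\langle Du,Dw\rangle}u.
\]
The next lemma takes the place of the Hopf lemma and of the boundary Schauder estimates.

\begin{lemma}\label{barrier}
Under the hypotheses of Theorem \ref{one} there are universal $r_0,C>0$ such that, for $i<n$,
\begin{equation}\label{tang1}
|D_iu+D_if\,D_nu|\le Cd^{\alpha-1}u\qquad\text{in }G_{5/4}\cap\{d<r_0\}.
\end{equation}
Moreover, for $X_0\in S_1$, $2r\le r_0$ and every bounded smooth function $w$,
\begin{equation}\label{A}
\sup_{G_r(X_0)}|w|\le C\sup_{G_{2r}(X_0)}\Big(\frac{|uw|}{u(X_0+re_n)}+r\,d\,|\cL w|\Big).
\end{equation}
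\end{lemma}

\begin{proof}
Let $\rho=u/D_nu$ and $\theta_i=D_iu/D_nu$. Given any sequence of data and of points of $G_{3/2}$ with $d\to0$, blow up at the boundary points below them, with $r_j=d$. By Lemma \ref{liou}(b), along a subsequence $\rho/d$ and $|D\rho|$ have positive finite limits at these points, and $\theta_i+D_if\to0$. Hence, for a small universal $r_0$,
\[
C^{-1}d\le\rho\le Cd,\qquad|D\rho|\ge C^{-1}\qquad\text{in }G_{3/2}\cap\{d\le r_0\},
\]
and $\theta_i+D_if\to0$ uniformly as $d\to0$.

The operator $\cL'w=\cH(wD_nu)/D_nu$ annihilates $\rho$ and $\theta_i$, and its drift is $O(1/d)$. In particular
\[
\cL'\rho^\alpha=-\alpha(1-\alpha)\rho^{\alpha-2}|D\rho|^2\le-c\,d^{\alpha-2}.
\]
Let $\Psi_i$ be the Whitney extension of $D_if$ from $S$. Then $|\Psi_i-D_if|\le Cd^\alpha$, $|D\Psi_i|\le Cd^{\alpha-1}$ and $|\cH\Psi_i|\le Cd^{\alpha-2}$. Let $\eta(x',t)$ be a cut-off function equal to $1$ on $G_{5/4}$ and vanishing near the sides and the initial face of $G_{3/2}$. Since $|\theta_i|+d|D\theta_i|\le C$, the function $Z=\eta(\theta_i+\Psi_i)$ is bounded and $|\cL'Z|\le Cd^{\alpha-2}$. It also vanishes on $S$. The maximum principle in $G_{3/2}\cap\{d<r_0\}$ gives $|Z|\le C\rho^\alpha$, and \eqref{tang1} follows.

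Next, $\cL(1/\rho)=0$, so $\cL\rho=2|D\rho|^2/\rho\ge c/d$. Let $z$ be caloric in $G_{2r}(X_0)$ and equal to $uw$ on the parabolic boundary. Comparison with the nonnegative supersolution $u(Cr-\rho)$ gives $|uw-z|\le Cru\sup d|\cL w|$. Applying \eqref{bhp} to $z$ we obtain \eqref{A}.
\end{proof}

We state the compactness step for all $k$, since it will be used again. The base point $X_0\in S_1$ is translated to the origin.

\begin{lemma}\label{iter}
Consider a class of data for which \eqref{A} holds uniformly. Suppose that to each base point there is attached a linear space $\cP$ of polynomials of degree at most $k$ with the following properties.

\emph{(P1)} $d|\cL P|\le C\|P\|\,|X|^{s-1}$ in $G_{r_0}$, for all $P\in\cP$.

\emph{(P2)} If $U$ is the limit of a blow-up sequence, $UW$ is caloric and $|W|\le C(1+|X|)^s$, then $W$ is a polynomial and, along a subsequence, $W=\lim P_j(r_j\,\cdot)$ with $P_j\in\cP_j$.

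Then, whenever $|w|\le1$ and $d|\cL w|\le|X|^{s-1}$ in $G_{r_0}$, there is $P\in\cP$ with $\|P\|\le C$ and $|w-P|\le C|X|^s$ in $G_{r_0}$.
\end{lemma}

\begin{proof}
We consider only radii $r=2^{-i}r_0$. Let $E(r)=\min_{P\in\cP}\sup_{G_r}|w-P|\le1$, and let $P^r$ be a minimizer, so that $\|P^r\|\le Cr^{-k}$. The coefficients of degree $i$ of $P^r-P^{2r}$ are bounded by
\begin{equation}\label{coef}
Cr^{-i}E(2r).
\end{equation}
Since $s>k$, it is enough to prove that $E(r)\le Cr^s$ and to take $P=\lim P^r$.

If this fails, then for each $j$ there are data and a largest radius $r_j$ for which $\Theta_j=r_j^{-s}E(r_j)\ge j$. We have $r_j\to0$ and $E(r)\le\Theta_jr^s$ for $r\ge r_j$. Summing \eqref{coef} gives $\|P^{r_j}\|\le Cr^{-k}+C\Theta_jr^\alpha$ for every $r\ge r_j$, and so $\|P^{r_j}\|=o(\Theta_j)$. It also shows that
\[
w_j(X)=\frac{(w-P^{r_j})(r_jX)}{E(r_j)}\qquad\text{satisfies}\qquad|w_j|\le C(1+|X|)^s.
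\]
Denote by $d_j,\cL_j$ the rescaled height and operator. By (P1),
\[
d_j|\cL_jw_j|\le C\Theta_j^{-1}(1+\|P^{r_j}\|)\,|X|^{s-1}\to0.
\]
By interior estimates, a subsequence of $w_j$ converges locally uniformly in the limit domain to a function $W$ as in (P2). Let $\tilde P_j=P_j(r_j\,\cdot)\to W$. Then $\|P_j\|\le Cr_j^{-k}$, and (P1) gives $d_j|\cL_j\tilde P_j|\le Cr_j^\alpha|X|^{s-1}$.

The functions $\tilde u_j$ are uniformly small near the lateral boundary. Therefore $\tilde u_j(w_j-\tilde P_j)\to0$ uniformly in the rescaled box of size $2$. By \eqref{A}, $w_j-\tilde P_j\to0$ uniformly in the box of size $1$. But the supremum of $|w_j-\tilde P_j|$ there is at least $1$, by the definition of $E(r_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}\,\emph{(a)}]
Let $N=(-D'f,1)$. At a base point, taken as the origin, let $\cP$ consist of the affine functions $P=a_0+\langle a,x\rangle$ with $\langle a,N(0)\rangle=0$. By \eqref{tang1},
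\[
|\cL P|=\frac{2|\langle a,Du\rangle|}u\le\frac Cd\,|\langle a,N(X)-N(0)\rangle|+C|a|d^{\alpha-1}\le C|a|\frac{|X|^\alpha}d.
\]
This is (P1). Property (P2) follows from Lemma \ref{liou}(a), because $1+\alpha<\gamma(M)$ and the normals converge. Let $|v|\le1$. By \eqref{bhp} the function $w=v/u$ is bounded, and Lemma \ref{iter} applies to a multiple of it at every point of $S_1$.

Let $Y\in G_1$. If $d(Y)$ is not small, interior estimates give the Taylor expansion of $w$ at $Y$. Otherwise, let $P$ be the polynomial obtained at the boundary point below $Y$, and let $\delta=c\,d(Y)$ with $c$ small. In $Q_{2\delta}(Y)$ we have $|w-P|\le C\delta^s$ and $|\cL(w-P)|\le C\delta^{s-2}$, and the drift of $\cL$ is $O(1/\delta)$. By interior estimates, the Taylor polynomial $P_Y$ of $w$ at $Y$ satisfies $|w-P_Y|\le C|X-Y|^s$ in $Q_\delta(Y)$, and the coefficients of degree $i$ of $P_Y-P$, expanded at $Y$, are $O(\delta^{s-i})$. At points outside $Q_\delta(Y)$ and not later than $Y$ we then have
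\[
|w-P_Y|\le|w-P|+|P-P_Y|\le C|X-Y|^s.
\]
This proves \eqref{est1}.
\end{proof}

\subsection{The critical exponent}

\begin{proof}[Proof of Theorem \ref{one}\,\emph{(b)}]
By Remark \ref{ex} only the case $1+\alpha=\gamma$, $M>0$, remains, and we may take $n=2$. Let $G^0=\{x_2>-M\sqrt{|t|}\}$. The caloric functions $V_0=\Phi_1$, $V_1=x_1\Phi_1$, $V_2=\Phi_2$ are homogeneous of degree $\lambda_1+\sigma_i$, where $(\sigma_0,\sigma_1,\sigma_2)=(0,1,\gamma)$. For suitable $c_i>0$, the adjoint solutions
\[
V_i^*=c_i|t|^{-1-\lambda_1-\sigma_i}e^{-|x|^2/4|t|}V_i
\]
satisfy $\int V_iV_j^*dx=\delta_{ij}$ on each time slice of $G^0$ with $t<0$.

Consider a domain which coincides with $G^0$ for $t$ near $0$, and a caloric function $z$ of polynomial growth in it, with zero lateral values. The numbers $\kappa_i(z)=\int zV_i^*dx$ do not depend on $t$ for $t$ near $0$. Since $\gamma<2$, the $V_i$ correspond to the three lowest eigenvalues of the Ornstein--Uhlenbeck operator on the half-plane. Hence
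\begin{equation}\label{exp}
z=\sum_{i=0}^2\kappa_i(z)V_i+o(|t|^{\lambda_2/2})\qquad\text{as }t\to0,\ \ |x|=O(\sqrt{|t|}).
\end{equation}

Fix $0\le F\in C_0^\infty((1,2)\times(-2,-1))$, $F\not\equiv0$. For small $r$ raise the boundary by $r^{1+\alpha}F(x_1/r,t/r^2)$, and let $\tilde z$ be the solution in the new domain which agrees with $z$ for $t\le-2r^2$. By Green's formula, $\kappa_i(z)-\kappa_i(\tilde z)$ is the integral of $V_i^*\p_\nu\tilde z$ over the raised part of the boundary, $\nu$ being the inner spatial normal. Suppose that the first nonzero term in \eqref{exp} has index $j$. After rescaling, the boundary is raised by $r^\alpha F$. By Schauder estimates, $r^{-\lambda_1-\sigma_j}\tilde z(r\,\cdot)\to\kappa_j(z)V_j$ together with the gradient, up to the boundary, near the support of $F$. Therefore, as $r\to0$,
\begin{equation}\label{had}
\kappa_i(\tilde z)=\kappa_i(z)-r^{\alpha+\sigma_j-\sigma_i}\big(b_{ij}\kappa_j(z)+o(1)\big),
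\end{equation}
where $b_{ij}=\int_{\p G^0}F\,D_2V_i^*\,D_2V_j\,dx_1dt>0$.

Let $(u,v)$ be a pair with $\kappa_0(u)>0$, $\kappa_0(v)=0$, $\kappa_1(v)>0$. Replace it by $(\tilde u,\tilde v-\mu\tilde u)$, where $\mu=\kappa_0(\tilde v)/\kappa_0(\tilde u)=O(r^{1+\alpha})$. By \eqref{had}, this keeps $\kappa_0(v)=0$ and changes $\kappa_0(u)$ and $\kappa_1(v)$ by $o(1)$. However, since $\alpha+\sigma_1-\sigma_2=0$, it changes $\kappa_2(v)$ by $-b_{21}\kappa_1(v)+o(1)$.

We start from $(V_0,V_1)$ and do this $m$ times, with radii decreasing fast enough. We arrive at a pair with $|\kappa_2(v)|/\kappa_0(u)\ge mb_{21}/2$ and $\sum|\mu|\le1$. The sum of the perturbations is bounded in $H^{1+\alpha}$ independently of $m$. Thus the hypotheses on $f$ hold uniformly, with $\omega(\tau)=C\tau^{\alpha/2}$. Moreover $u=\Phi_1$ for $t\le-1$, and the maximum principle gives $0<u\le\Phi_1$ and $|v|\le(x_1^2+2t+10)\Phi_1$ for $-4\le t\le0$. On the other hand, by \eqref{exp}, on $\{x_1=0\}$ we have
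\[
\frac vu=\frac{\kappa_2(v)}{\kappa_0(u)}\,|t|^{(1+\alpha)/2}\Big(\xi\big(x_2/\sqrt{2|t|}\big)+o(1)\Big).
\]
Since $\xi$ is not affine, second differences in $x_2$ give $\|v/u\|_{H^{1+\alpha}(G_1)}\ge cm$. As $m$ is arbitrary, \eqref{est1} fails.
\end{proof}

\section{Higher regularity}\label{S2}

For $k\ge2$ there is no restriction on $\alpha$.

\begin{thrm}\label{high}
Let $k\ge2$ and $\|f\|_{H^{k-1+\alpha}}+\|D'f\|_{H^{k-1+\alpha}}\le K$. Let $u,v$ be caloric in $G_2$ and vanish on $S_2$, and assume \eqref{norm}. Then, with $C=C(n,k,\alpha,K)$,
\[
\|v/u\|_{H^{k+\alpha}(G_1)}\le C\|v\|_{L^\infty(G_2)}.
\]
\end{thrm}

\begin{rmrk}
By the Hopf lemma and the implicit function theorem, $u$ is no smoother than $f$. For $f=f(t)$, therefore, $u$ is in general no better than $H^{k-1+\alpha}$.
\end{rmrk}

We recall the boundary estimates we need, see \cite[Chapters IV and V]{Li}. Let $\cW$ be the class of functions $F$ with $|F(Y)|\le Cd(Y)^{\alpha-1}$ whose $H^\alpha$ seminorm on $Q_{cd(Y)}(Y)$ is at most $C/d(Y)$. It is preserved by multiplication by $H^\alpha$ functions. Let $L$ be a uniformly parabolic operator in non-divergence form with $H^\alpha$ coefficients, and let $f\in H^{1+\alpha}$. The following statements hold locally up to $S$, with the corresponding bounds.

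\smallskip
(S1) If $z$ agrees on $S$ with an $H^{1+\alpha}$ function and $Lz\in\cW$, then $z\in H^{1+\alpha}$ and $D^2z\in\cW$.

(S2) If $\sigma>2$ is not an integer, $f\in H^\sigma$, the coefficients and $Lz$ are $H^{\sigma-2}$, and $z=0$ on $S$, then $z\in H^\sigma$.

(S3) If $z=0$ on $S_{2r}$, then $|z|\le Cd\sup_{G_{2r}}(|z|/r+r|Lz|)$ in $G_r$. A solution of $Lu=0$ satisfying \eqref{norm} obeys $u\ge cd$ in $G_{3/2}$.
\smallskip

Statement (S3) comes from the barriers $\tilde d\pm C\tilde d^{1+\alpha}$, with $\tilde d$ a regularized distance; see also \cite[Section 3]{Ku}. Under the hypotheses of Theorem \ref{high} we thus have $u\in H^{s-1}$ and $cd\le u\le Cd$ in $G_{3/2}$, and \eqref{A} holds. The gradient of $u$ is only $H^{s-2}$, but its tangential part is better.

\begin{lemma}\label{tang}
For $i<n$ there is $\Psi_i\in H^{s-1}$, equal to $D_if$ on $S$, such that $T_i=D_iu+\Psi_iD_nu\in H^{s-1}(G_{5/4})$, with universal bounds.
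\end{lemma}

\begin{proof}
For any such $\Psi_i$ the function $T_i$ vanishes on $S$, and
\[
\cH T_i=2\langle D\Psi_i,DD_nu\rangle+(\cH\Psi_i)D_nu.
\]
If $k\ge3$ take $\Psi_i=D_if$. The right-hand side is $H^{s-3}$, and (S2) applies. If $k=2$ take the Whitney extension $\Psi_i\in H^{1+\alpha}$, for which $D^2\Psi_i,\p_t\Psi_i\in\cW$. By (S1) we have $D^2u\in\cW$. Hence $\cH T_i\in\cW$, and (S1) applies to $T_i$.
\end{proof}

With $N=(-\Psi_1,\dots,-\Psi_{n-1},1)$ and $T=(T_1,\dots,T_{n-1},0)$ we have $Du=(D_nu)N+T$. For a polynomial $P$, therefore,
\begin{equation}\label{split}
\cH(uP)=u\,\cH P+2D_nu\,\langle N,DP\rangle+2\langle T,DP\rangle.
\end{equation}
The only factor which is not $H^{s-1}$ is $D_nu$. We shall see that it multiplies a function vanishing at the base point, and this makes up for the missing derivative.

Translate the base point to the origin. We write $F=O_*(\sigma)$ if for all $r\le r_0$ the $H^{s-2}$ norm of $F(r\,\cdot)$ on the rescaled $G_r$ is at most $Cr^\sigma$. These orders add under multiplication, and a monomial of degree $j$ is $O_*(j)$. If $F\in H^\sigma$, $\sigma\in\{s-2,s-1\}$, has Taylor polynomial $F^\circ$, then $F=F^\circ+O_*(\sigma)$. Let $[\,\cdot\,]$ denote the part of degree at most $k-1$ of a polynomial. It follows that
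\begin{equation}\label{prod}
F_1\in H^{s-2},\ F_2\in H^{s-1},\ F_2(0)=0\ \Longrightarrow\ F_1F_2=[F_1^\circ F_2^\circ]+O_*(s-1).
\end{equation}

\begin{dfn}
A polynomial $P$ of degree at most $k$ is \emph{approximating} if
\[
\cR P:=\big[u^\circ\,\cH P+2(D_nu)^\circ\langle N,DP\rangle^\circ+2\langle T,DP\rangle^\circ\big]=0.
\]
Here $(D_nu)^\circ$ has degree $k-2$ and the other Taylor polynomials have degree $k-1$. We denote by $\cP$ the space of approximating polynomials.
\end{dfn}

\begin{lemma}\label{poly}
If $P\in\cP$ and $\|P\|\le1$, then $\cH(uP)=O_*(s-1)$. The map $\cR$ is onto the polynomials of degree at most $k-1$, with a universally bounded right inverse. Properties \emph{(P1)} and \emph{(P2)} hold.
\end{lemma}

\begin{proof}
Since $u(0)=0$ and $T(0)=0$, the constant term of $\cR P$ is $2D_nu(0)\langle N,DP\rangle(0)$, and $D_nu(0)\ge c$. Hence $\langle N,DP\rangle(0)=0$ for $P\in\cP$. The first assertion now follows from \eqref{split} and \eqref{prod}, and it implies (P1).

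Let $u_0=\langle Du(0),x\rangle$. If $Q$ is homogeneous of degree $j$, then $\cR Q$ equals $\cH(u_0Q)$, which is homogeneous of degree $j-1$, plus terms of higher degree with bounded coefficients. As in \cite{BG}, the map $Q\mapsto\cH(u_0Q)$ is onto the homogeneous polynomials of degree $j-1$. Indeed, after a rotation $u_0$ is a multiple of $x_n$, and for $p=p(x',t)$ we have $\cH(x_n^{m+1}p)=m(m+1)x_n^{m-1}p+x_n^{m+1}\cH p$, a triangular system. Solving degree by degree gives the right inverse of $\cR$. In the same way, any homogeneous $Q$ of degree $j\le k$ with $\cH(u_0Q)=0$ can be completed to an element $\hat Q\in\cP$ by adding terms of higher degree, with $\|\hat Q\|\le C\|Q\|$. Then
\begin{equation}\label{compl}
\|r^{-j}\hat Q(r\,\cdot)-Q\|\le Cr\|Q\|.
\end{equation}

The limit $U$ of a blow-up sequence is now a linear function in a fixed half-space. If $W$ is as in (P2), the odd reflection of $UW$ is an ancient caloric function of growth $s+1$, hence a polynomial. Thus $W$ is a polynomial of degree at most $k$, and each of its homogeneous parts $Q$ satisfies $\cH(UQ)=0$. We compose these parts with rotations tending to the identity, so that the same equation holds with the function $u_0$ of the $j$-th datum in place of $U$. Then \eqref{compl} gives (P2).
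\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $|v|\le1$ and $w=v/u$. By Lemmas \ref{iter} and \ref{poly}, at each point of $S_1$ there is an approximating polynomial $P$ with $\|P\|\le C$ and $|w-P|\le C|X|^s$. Let $Y$ and $\delta$ be as in the proof of Theorem \ref{one}(a). We have $\cL(w-P)=-\cH(uP)/u$. After rescaling $Q_{2\delta}(Y)$ to unit size, $u/\delta$ is bounded below and bounded in $H^s$. Since $\cH(uP)=O_*(s-1)$, the rescaled equation has coefficients bounded in $H^{s-2}$ and a right-hand side of $H^{s-2}$ norm $O(\delta^s)$. By the interior Schauder estimates, the rescaled $w-P$ has $H^s$ norm $O(\delta^s)$ in the half cylinder. We conclude as in the proof of Theorem \ref{one}(a).
\end{proof}

\section{Variable coefficients}\label{S3}

We now consider
\[
Lz=\operatorname{Tr}(AD^2z)+\langle b,Dz\rangle+cz-z_t,
\]
with $A$ symmetric and $A\ge K^{-1}I$. The hypotheses on the coefficients are those of \cite{BG}.

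\begin{thrm}\label{var}
Let $k\ge2$, and suppose that $f,D'f,A\in H^{k-1+\alpha}$ and $b,c\in H^{k-2+\alpha}$, with norms at most $K$. Let $u,v$ vanish on $S_2$ and solve
\[
Lu=0,\qquad Lv=g:=h_0u+\langle h,Du\rangle\qquad\text{in }G_2,
\]
and assume \eqref{norm}. Then, with $C=C(n,k,\alpha,K)$,
\[
\|v/u\|_{H^{k+\alpha}(G_1)}\le C\big(\|v\|_{L^\infty(G_2)}+\|h_0\|_{H^{k-2+\alpha}(G_2)}+\|h\|_{H^{k-1+\alpha}(G_2)}\big).
\]
\end{thrm}

\begin{rmrk}
When $f\in H^{k+\alpha}$, every $g\in H^{k-1+\alpha}$ has this form locally, with $(h_0,h)=g\,(u,Du)/(u^2+|Du|^2)$. Thus the right-hand sides allowed in \cite{BG} for $k\ge2$ are included.
\end{rmrk}

\begin{proof}
We first prove Lemma \ref{tang} for $L$. Let $L_A=\operatorname{Tr}(AD^2)-\p_t$, $Z=D_i+\Psi_iD_n$ and $F=L_Au=-\langle b,Du\rangle-cu\in H^{s-2}$. For any function $z$,
\begin{equation}\label{comm}
L_A(Zz)=Z(L_Az)+2\langle AD\Psi_i,DD_nz\rangle+(L_A\Psi_i)D_nz-\operatorname{Tr}((ZA)D^2z).
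\end{equation}
If $k\ge3$, this shows that $L_A(Zu)\in H^{s-3}$, and (S2) applies. If $k=2$, extend $A$ and $F$ across $S$, and solve $L_Au_1=F$ in a full neighborhood of $\overline{G_{3/2}}$, with $u_1\in H^{2+\alpha}$. Then $z=u-u_1$ solves $L_Az=0$, is locally $H^{3+\alpha}$ in the interior, and has $D^2z\in\cW$. By \eqref{comm}, $L_A(Zz)\in\cW$. On $S$ we have $Zz=-Zu_1$, and $Zu_1\in H^{1+\alpha}$. Hence $Zz$, and with it $T_i=Zu$, is $H^{1+\alpha}$ by (S1).

Let the sum of the norms of $v,h_0,h$ be $1$. In place of \eqref{split} we have
\[
L(uP)-g=u\,\big((L-c)P-h_0\big)+D_nu\,\langle N,2ADP-h\rangle+\langle T,2ADP-h\rangle.
\]
The first term is covered by \eqref{prod}, since $u(0)=0$, and the last is $H^{s-1}$. Replace each factor by its Taylor polynomial and truncate at degree $k-1$. The result has the form $\cR P-R_g$, where $\cR$ is linear and independent of $g$, and $\|R_g\|\le C$. Its constant term is $D_nu(0)\langle N,2ADP-h\rangle(0)$. Thus, if $\cR P=R_g$, then \eqref{prod} applies to the second term as well, and $L(uP)-g=O_*(s-1)$.

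On homogeneous polynomials the lowest-order part of $\cR$ is $Q\mapsto L_0(u_0Q)$, where $L_0=\operatorname{Tr}(A(0)D^2)-\p_t$. A linear change of the space variables turns $L_0$ into $\cH$. Along a blow-up sequence the rescaled operators converge, up to a subsequence, to an operator of the same type. Hence Lemmas \ref{iter} and \ref{poly} hold with the same proofs for $\cL w=L(uw)/u$ and $\cP=\ker\cR$. In them, ``caloric'' now refers to the limit operator, and the rotations are replaced by linear maps tending to the identity.

Choose $P_*$ with $\cR P_*=R_g$ and $\|P_*\|\le C$. The function $w=v/u-P_*$ is bounded by (S3), and $u\cL w=O_*(s-1)$. Lemma \ref{iter} gives $P\in\cP$ with $\|P\|\le C$ and $|w-P|\le C|X|^s$, and we have $u\cL(w-P)=O_*(s-1)$. The proof ends as that of Theorem \ref{high}.
\end{proof}

\section{Application to the characterization of the boundary}\label{S4}

We return to the heat equation and show that \eqref{cond} cannot be weakened.

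\begin{thrm}\label{iff}
Let $k\ge1$ and $0<\alpha<1$. There is $\Lambda_0=\Lambda_0(n,\alpha)>0$ such that, if $f$ satisfies \eqref{lip} with $\Lambda\le\Lambda_0$, the following are equivalent.

\emph{(i)} For all $X_0\in S$ and $r>0$, and all bounded caloric functions $u>0$ and $v$ in $G_{2r}(X_0)$ which vanish on $S_{2r}(X_0)$, one has $v/u\in H^{k+\alpha}(G_r(X_0))$.

\emph{(ii)} The function $f$ is differentiable in $x'$, and $f,D'f\in H^{k-1+\alpha}_{\rm loc}$.
\end{thrm}

\begin{rmrk}
After localization and rotation the theorem applies to every parabolic $C^1$ domain. Smallness cannot be dropped. For $f=|x_1|$, two odd reflections show that every solution vanishing on $S$ is $x_n^2-x_1^2$ times a smooth function. For $u$ this factor is positive up to the boundary, by \eqref{bhp}. So \emph{(i)} holds for all $k$, and \emph{(ii)} does not.
\end{rmrk}

The idea is to read the boundary off the derivatives of sufficiently many quotients. For $\ell\in\{1,2\}$ let $\cV_\ell$ be the space of caloric polynomials of degree at most $\ell+1$ which are odd in $x_n$. Then
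\[
\dim\cV_1=n,\qquad\dim\cV_2=n+\tfrac{n(n-1)}2+1.
\]
For $P\in\cV_\ell$ let $v_P$ be the caloric function in $\{|x'|<4,\ 0<d<4,\ |t|<16\}$ equal to $P(x',d,t)$ on the parabolic boundary. We set $u=v_{x_n}>0$ and $w_P=v_P/u$.

\begin{lemma}\label{nondeg}
If $\Lambda\le\Lambda_0(n,\alpha)$ and $0\ne P\in\cV_\ell$, then $w_P$ is not $O(|X|^{\ell+\alpha})$ at the origin.
\end{lemma}

\begin{proof}
Extend solutions by zero outside $G$, let $\|\cdot\|_r$ be the supremum norm on $Q_r$, and put $P^+=P\,\mathbf 1_{\{x_n>0\}}$. We claim that there are dimensional constants $\eta,c_0,C_0$ such that the following holds for each small $\theta$, once $\Lambda$ is small in terms of $n$ and $\theta$. If $z$ is caloric in $G\cap Q_1$ and vanishes on $S$, then $\|z\|_\theta\le C_0\theta\|z\|_1$. If in addition $\|z-P^+\|_1\le\eta\|P^+\|_1$ with $0\ne P\in\cV_\ell$, then there is $\tilde P\in\cV_\ell$ with
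\[
\|z-\tilde P^+\|_\theta\le\eta\|\tilde P^+\|_\theta,\qquad\|\tilde P^+\|_\theta\ge c_0\theta^{\ell+1}\|P^+\|_1.
\]
When $\Lambda=0$ the first assertion is the gradient estimate for the odd extension of $z$. For the second, normalize $\|P^+\|_1=1$ and let $\tilde P$ be the Taylor polynomial of degree $\ell+1$ of that extension. Then $\|\tilde P-P\|_1\le C\eta\le1/2$, so that $\|\tilde P^+\|_\theta\ge2c_0\theta^{\ell+1}$, while $\|z-\tilde P^+\|_\theta\le C\eta\theta^{\ell+2}$. Thus the inequalities hold with room to spare. They persist for small $\Lambda$ by compactness, using the boundary H\"older estimate in \eqref{bhp}.

Fix $\theta$ with $\theta^{\alpha/3}\le\min(c_0,1/C_0)$. The maximum principle gives $\|v_P-P^+\|_1\le C\Lambda\|P^+\|_1$, and \eqref{lip} is scale invariant. We can therefore iterate the claim. For $r=\theta^j$ we obtain $\|v_P\|_r\ge c\|P\|r^{\ell+1+\alpha/3}$ and $\|u\|_r\le Cr^{1-\alpha/3}$. Hence $\sup_{G\cap Q_r}|w_P|\ge c\|P\|r^{\ell+2\alpha/3}$.
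\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
That (ii) implies (i) follows from Theorem \ref{high} when $k\ge2$. When $k=1$ it follows from Theorem \ref{one}, because $\alpha_*(\Lambda)\to1$ as $\Lambda\to0$.

Assume (i). It suffices to prove (ii) near the origin. Applying (i) with $r=1$ at the boundary point with $x'=0$, $t=1/2$, we see that each $w_P$ extends to an $H^s$ function in a full neighborhood of the origin. By Lemma \ref{nondeg}, for $\ell\le\min(k,2)$ the linear map sending $P\in\cV_\ell$ to the Taylor polynomial of degree $\ell$ of $w_P$ is injective. Since $w_{x_n}=1$, the functions $w_i=w_{x_ix_n}$, $i<n$, have linearly independent gradients at the origin, and hence at every nearby $X_0\in S$. Let $E(X_0)$ be the span of these gradients.

Let $U$ be any blow-up limit of $u$ at $X_0$, and let $e=Dw_P(X_0)$ for some $P$. Blowing up $u\,(w_P-w_P(X_0))$ we find that $U\langle e,x\rangle$ is caloric in $\{U>0\}$, that is, $\langle e,DU\rangle=0$. So $U$, and with it the limit domain $\{U>0\}$, is invariant under translations in the direction $e$. In particular, every blow-up of the graph of $f(\cdot,t_0)$ at $x_0$ is the hyperplane $E(X_0)$. Thus $f(\cdot,t_0)$ is differentiable at $x_0'$, its tangent plane is $E(X_0)$, and
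\begin{equation}\label{neu}
Dw_P(X_0)\in E(X_0)\qquad\text{for all }P.
\end{equation}
Solving the equations $\langle Dw_i,(-D'f,1)\rangle=0$, $i<n$, by Cramer's rule gives
\begin{equation}\label{normal}
D'f(x',t)=\Xi(x',f(x',t),t),\qquad\Xi\in H^{s-1}.
\end{equation}
For $k=1$, \eqref{normal} and \eqref{lip} prove (ii).

Let $k\ge2$, and let $\nu$ be the inner unit normal to $E(0)$. By \eqref{neu}, the first-order Taylor polynomials of the $w_P$ at the origin lie in a space of dimension $n$. Hence those $P\in\cV_2$ for which this polynomial vanishes give rise to a space of homogeneous Taylor polynomials $Q$ of degree $2$, of dimension at least $\frac{n(n-1)}2+1$. For each of them $UQ$ is caloric, where $U=U(\langle x,\nu\rangle,t)$ is a blow-up limit at the origin. This means
\[
U\,\cH Q+2U_\nu Q_\nu=0.
\]
Differentiating along $e\in E(0)$ gives $Q_{\nu e}=0$. If also $Q_{\nu\nu}=0$, then $Q_\nu\equiv0$ and $\cH Q=0$, and such $Q$ form a space of dimension only $\frac{n(n-1)}2$. There is therefore a quotient $w_n$ with $Dw_n(0)=0$ whose Taylor polynomial has $Q_{\nu\nu}\ne0$.

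The function $\mathcal J=\det(Dw_1,\dots,Dw_n)$ is $H^{s-1}$, and it vanishes on $S$ by \eqref{neu}. Moreover
\[
D_n\mathcal J(0)=\nu_nQ_{\nu\nu}\det(Dw_1(0),\dots,Dw_{n-1}(0),\nu)\ne0.
\]
Since $s-1>1$, the implicit function theorem gives $f\in H^{s-1}$ near the origin. Then $D'f\in H^{s-1}$ by \eqref{normal}.
\end{proof}

\end{document}
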